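\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{{\bf u}}
\newcommand{\w}{{\bf w}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathtt F}}
\newcommand{\E}{{\mathtt E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\D}{\Delta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon_0}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Incompressible viscoelastic flows]
{Two dimensional viscoelastic flows with discontinuous initial data:
a counterexample and a short existence proof}
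\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incompressible viscoelastic fluid, weak solution, effective viscous flux, tangential regularity, ill-posedness}
\subjclass[2020]{35Q35, 76A10, 76D03}

\begin{document}

\begin{abstract}
A theorem of Hu and Lin asserts that the two dimensional incompressible
viscoelastic system has a global weak solution whose deformation gradient stays
uniformly close to the identity, provided that it starts close to the identity
in $L^2\cap L^\infty$ and that the initial velocity is small in $L^2$ and bounded
in $L^p$ for some $p>2$. We show that this is false as stated. There are
arbitrarily small, continuous, compactly supported perturbations of the rest
state for which no finite energy solution has a bounded deformation gradient on
any interval $[0,T]$. We also give a short proof of the asserted existence and
estimates under one extra hypothesis. It bounds a tangential H\"older seminorm
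of the initial deformation gradient, it allows jumps across curves, and the
bound may be exponentially large in terms of the size of the data.
The exponential form of this bound cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

We study the Oldroyd system for an incompressible viscoelastic fluid of unit
viscosity in the plane,
\begin{equation}\label{e1}
\begin{cases}
\partial_t\u+\u\cdot\nabla\u-\D\u+\nabla P=\Dv(\F\F^\top),\\
\partial_t\F+\u\cdot\nabla\F=\nabla\u\,\F,\\
\Dv\u=0.
\end{cases}
\end{equation}
The unknowns are the velocity $\u$, the pressure $P$ and the deformation
gradient $\F$. Our conventions are $(\nabla\u)_{ij}=\partial_j\u_i$ and
$(\Dv\F)_i=\partial_j\F_{ij}$. The system comes with the constraints
\begin{equation}\label{c}
\Dv\F^\top=0,\qquad \det\F=1,
\end{equation}
each of which is propagated by smooth solutions. The third customary constraint,
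$\partial_l(\F_{lk}\F_{ij}-\F_{lj}\F_{ik})=0$, says in two dimensions that
$\nabla\det\F=0$, so it follows from \eqref{c}. We prescribe initial data
\begin{equation}\label{IC}
(\u,\F)|_{t=0}=(\u_0,\F_0),
\end{equation}
where $\Dv\u_0=0$ and $\F_0$ satisfies \eqref{c}.

Global classical solutions near the rest state $(0,I)$ were constructed in
\cite{LLZ,CZ,LeiLZ}, and solutions in critical Besov spaces in \cite{ZF}.
Global weak solutions with large data are known for the corotational model
\cite{LM} and for the FENE model \cite{Ma}, but not for \eqref{e1}. Hu and Lin
\cite{HL} adapted Hoff's method for compressible flows \cite{Ho} in order to
treat data for which $\F_0-I$ is small only in $L^2\cap L^\infty$. The recent
papers \cite{WXY,WXYY} develop this approach further. They take $\F_0-I$ small
in $L^2\cap\dot B^{2/r}_{r,1}$ with $r<\infty$, which forces $\F_0$ to be
continuous. In the opposite direction, Elgindi and Masmoudi \cite{EM} proved mild
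ill-posedness in $L^\infty$ for an Oldroyd-B system with an unconstrained stress.
Their mechanism is linear. Under \eqref{c} the corresponding linear term reduces
to a damping, see \eqref{id} below, so their result does not settle the
question for \eqref{e1}--\eqref{IC}.

We keep the notation of \cite{HL}. Let $\sigma(t)=\min\{1,t\}$, let
$\dot f=\partial_tf+\u\cdot\nabla f$, let $\cP$ be the Leray projection, and write
$\|\cdot\|_r$ for the norm of $L^r(\R^2)$. Set
\begin{align*}
\eps&=\|\F_0-I\|_\infty^2+\int_{\R^2}\big(|\F_0-I|^2+|\u_0|^2\big)(1+|x|^2)\,dx,\\
A(T)&=\sup_{0\le t\le T}\Big(\|\u\|_2^2+\|\F-I\|_2^2+\sigma\|\nabla\u\|_2^2
+\sigma^2\|\cP\dot\u\|_2^2\Big)\\
&\qquad+\int_0^T\Big(\|\nabla\u\|_2^2+\sigma\|\dot\u\|_2^2
+\sigma^2\|\nabla\cP\dot\u\|_2^2\Big)dt,\\
B(T)&=\|\F-I\|^2_{L^\infty(\R^2\times[0,T])}.
\end{align*}
With $\E=\F-I$ and $\tau=\F\F^\top-I$, the \emph{effective viscous flux} of
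\cite{HL} is
$$\cG=\nabla\u-\cR\tau,\qquad \cR=\nabla(-\D)^{-1}\cP\Dv .$$

By a \emph{finite energy solution} on $[0,T]$ we mean a pair with
$\u\in L^\infty_tL^2\cap L^2_tH^1$ and $\E\in L^\infty_tL^2$ that satisfies
\eqref{e1}--\eqref{IC} in the sense of distributions. The equation for a column
$\F_j$ of $\F$ is read as
$\partial_t\F_j+\Dv(\F_j\otimes\u-\u\otimes\F_j)=0$. Every weak solution in the
sense of \cite{HL} with $A(T)<\infty$ is of this kind.

Theorem 1.1 of \cite{HL} is the following assertion. Here and below we refer to
the arXiv text of that paper.
\begin{quote}
(HL) If $\|\u_0\|_p\le\alpha$ for some $p>2$, and $\eps$ is small enough in terms
of $\alpha$ and $p$, then \eqref{e1}--\eqref{IC} has a global weak solution, smooth
for $t>0$, with $A(t)+B(t)\le C\eps^\theta$ for all $t$. Here $\theta=\theta(p)>0$
and $C=C(p,\alpha)$.
\end{quote}
\emph{We do not prove \textup{(HL)} at full strength, because it is false.} Both
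the bound on $B$ and the smoothness fail. We prove that existence and both bounds
hold under one more hypothesis, and that this hypothesis cannot be dropped.

To state it, fix $\beta\in(0,1)$ and bounded Lipschitz vector fields
$\xi_1,\dots,\xi_m$ on $\R^2$ with $\inf_x\sum_k|\xi_k(x)|^2>0$. Let $\psi_k^h$
be the flow of $\xi_k$ at time $h$, and put
$$[f]_\beta=\max_k\sup_{0<h\le1}h^{-\beta}\|f\circ\psi_k^h-f\|_\infty .$$
No regularity is required across the fields. For instance, if $m=1$ and
$\xi_1=e_1$, this is the H\"older seminorm in the variable $x_1$ alone.

\begin{Theorem}\label{mt}
Let $p>2$ and $\alpha>0$. There are $\theta>0$, depending only on $p$, and
$\gamma,C>0$, $\kappa\in(0,1)$, depending on $p,\alpha,\beta$ and the fields
$\xi_k$, with the following property. If $\|\u_0\|_p\le\alpha$,
$0<\eps\le\gamma$ and
\begin{equation}\label{H}
[\F_0]_\beta\le\exp\big(\eps^{-\theta}\big),
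\end{equation}
then \eqref{e1}--\eqref{IC} has a global finite energy solution such that, for
$t>0$,
$$A(t)\le C\eps,\qquad B(t)\le C\eps^\theta,\qquad
\|\nabla\u(t)\|_\infty\le C\sigma(t)^{-\kappa}.$$
\end{Theorem}

\begin{Theorem}\label{ce}
In each of the following statements $\u_0=0$, and $\F_0$ satisfies \eqref{c} and
equals $I$ outside the unit disc. Let $\gamma>0$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a continuous $\F_0$ with $\eps\le\gamma$ such that, for every
$T>0$, no finite energy solution on $[0,T]$ has $B(T)<\infty$.
\item[(ii)] Given $K,T>0$, there is a smooth $\F_0$ with $\eps\le\gamma$ and
$[\F_0]_\beta\le\exp(\eps^{-13})$ such that no finite energy solution on $[0,T]$
has $|\F|\le K$.
\item[(iii)] For suitable fields $\xi_k$ there is an $\F_0$ with $\eps\le\gamma$ and
$[\F_0]_\beta\le1$ such that no finite energy solution on an interval $[0,T]$ has
$\F$ bounded and $\F(\cdot,t)$ continuous for $t>0$.
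\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition \eqref{H} holds for $\F_0=I$. It also holds whenever
$[\F_0]_\beta\le\alpha$ and $\gamma$ is small. By (ii) it is optimal apart from the
value of the exponent. The weight $1+|x|^2$ is never used: the proof of Theorem
\ref{mt} works with $\eps$ replaced by any number in $(0,\gamma]$ that is at least
$\|\F_0-I\|_\infty^2+\|\F_0-I\|_2^2+\|\u_0\|_2^2$. We do not know whether all the
data in (HL) admit weak solutions if $\F$ is allowed to be unbounded.
\end{Remark}

\begin{Remark}
The argument of \cite{HL} breaks down at its inequality (3.5). That inequality
bounds $a=\nabla\cP\Dv(\E\E^\top)$ and
$b=\operatorname{curl}\operatorname{curl}\E$ in $L^2$ by
$\D\cG=\nabla\cP\dot\u$. It is deduced from the relations (3.1), (3.3) and (3.4)
there. Those three relations hold with $\D\cG=0$ for any two orthogonal
elements $a,b$ of $L^2$, so they give no such bound.
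\end{Remark}

The proof of Theorem \ref{mt} uses a Stokes equation for $\cP\dot\u$, a heat
equation for $\cG$, and a damped ordinary differential equation for $\E$ in a
Banach algebra. The Hardy space estimates, the spatial weights and the analysis of
singular kernels along trajectories in \cite{HL} are not needed. Several
ingredients are borrowed. The flux, the damping and the time-weighted energies
come from \cite{Ho,HL}, and parabolic equations for such fluxes appear in
\cite{EM,FZZ}. Lemma \ref{beur} is a version of Chemin's logarithmic estimate for
tangentially regular functions \cite{Ch}; see \cite{PZ,LZ} for its use in viscous
flows with discontinuous density. Lemma \ref{conj} uses the classical
perturbation argument for the Beltrami equation and is related to the commutator
estimate of \cite{EM}. Strong convergence is obtained from the energy balance, in
the spirit of \cite{LM,LLZ,HL}. In Theorem \ref{ce} we place small perturbations on
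many dyadic scales, so that their strains add up at one point. Bourgain and Li
\cite{BL} and Elgindi and Jeong \cite{EJ} used this device for the Euler equations.
Here the strain comes from the part of the stress that is quadratic in $\E$.

Section 2 bounds $A$ in terms of pointwise information. Section 3 treats $\cG$,
and Section 4 supplies the pointwise bounds. Theorems \ref{mt} and \ref{ce} are
proved in Sections 5 and 6. Section 6 uses none of the lemmas of Sections 2--4,
only the formulas that open Sections 2 and 3. The constant $C$ may change from
line to line.

\section{Basic Energy Estimates}

Besides textbook inequalities and heat kernel bounds, we use four standard facts.
\begin{enumerate}
\item[(F1)] A solution in $L^\infty_tL^2\cap L^2_tH^1$ of the two dimensional
Navier--Stokes equations with force $\Dv g$, $g\in L^2_{t,x}$, is determined by its
initial value and satisfies the energy equality \cite{Te}.
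\item[(F2)] Let $\u\in L^2_tH^1$ be divergence free, and let $f$ be a bounded
vector-valued solution of $\dot f=g\in L^1_{loc}$. Then smooth functions of $f$
obey the chain rule and take the corresponding initial values \cite{DL}.
\item[(F3)] A Fourier multiplier that is homogeneous of degree zero and smooth
away from the origin, such as $\cR$, is bounded on $L^r$ for $1<r<\infty$. On
$L^2\cap BMO$ it is bounded for the $BMO$ seminorm \cite{St}.
\item[(F4)] If $\u_0,\F_0-I\in H^\infty=\bigcap_sH^s$ and $\Dv\u_0=0$, then
\eqref{e1} has a local solution with $(\u,\E)\in C^1_tH^\infty$. It continues as long
as $\int(\|\nabla\u\|_\infty+\|\E\|_\infty^2)\,dt$ is finite. This is the usual
consequence of the estimate
$$\frac{d}{dt}\|(\u,\E)\|_{H^s}^2\le
C_s\big(1+\|\nabla\u\|_\infty+\|\E\|_\infty^2\big)\|(\u,\E)\|_{H^s}^2,$$
in which \eqref{c} plays no role; cf.\ \cite{CM,LLZ}.
\end{enumerate}

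Consider a finite energy solution with $\F$ bounded. By (F2),
\begin{equation}\label{tau}
\dot\tau=\nabla\u\,\F\F^\top+\F\F^\top\nabla\u^\top,\qquad
\frac12\frac{d}{dt}\|\E\|_2^2=\int\nabla\u:\E\F^\top dx=\int\nabla\u:\tau\,dx .
\end{equation}
The last equality holds because $\tau=\E\F^\top+\E^\top$ and $\Dv\E^\top=0$.
Adding the energy equality of (F1), we get
\begin{equation}\label{en}
\|\u(t)\|_2^2+\|\E(t)\|_2^2+2\int_0^t\|\nabla\u\|_2^2\,ds
=\|\u(0)\|_2^2+\|\E(0)\|_2^2 .
\end{equation}

In Sections 2--4, a \emph{smooth solution} is a solution on $[0,T]$ as in (F4)
such that $\Dv\F^\top=0$ and the right side of \eqref{en} is at most $\eps$. We
do not require $\det\F=1$, since mollification of the data destroys it. The
identities \eqref{tau} and \eqref{en} did not use it. Let $\Pi=\D^{-1}\Dv\Dv\tau$.

\begin{Lemma}\label{lA}
If a smooth solution satisfies
$\sigma^{1/2}|\u|+\sigma|\nabla\u|+|\F|+|\Pi|\le K$, then $A(T)\le C(K)\eps$.
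\end{Lemma}

\begin{proof}
Put $\w=\cP\dot\u$ and $\Sigma=\nabla\u+\tau-\Pi I$. The momentum equation reads
$\w=\Dv\Sigma$. Since $\Dv\u=0$, it follows that
$\dot\w=\Dv(\dot\Sigma-\Sigma\nabla\u^\top)$. The material derivative of
$\nabla\u$ is $\nabla\dot\u-(\nabla\u)^2$, and $\D\dot\u=\D\w+\nabla\Dv\dot\u$. Hence
\begin{equation}\label{w}
\dot\w-\D\w+\nabla(\dot\Pi-\Dv\dot\u)=\Dv Q,\qquad
Q=\dot\tau-(\nabla\u)^2-\Sigma\nabla\u^\top .
\end{equation}
By \eqref{tau} and the hypothesis, $\sigma|Q|\le C|\nabla\u|$. As $\Dv\w=0$, we
also have
\begin{equation}\label{w2}
\|\w\|_2^2=-\int(\nabla\u+\tau):\nabla\w\,dx\le\|\nabla\u+\tau\|_2\|\nabla\w\|_2 .
\end{equation}
Testing \eqref{w} with $\sigma^2\w$ therefore gives
$$\frac12\frac{d}{dt}\big(\sigma^2\|\w\|_2^2\big)+\sigma^2\|\nabla\w\|_2^2
\le\sigma\|\nabla\w\|_2\big(\sigma'\|\nabla\u+\tau\|_2+C\|\nabla\u\|_2\big).$$
Since $\sigma'=0$ for $t>1$, Young's inequality and \eqref{en} yield
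\begin{equation}\label{w3}
\sup_t\sigma^2\|\w\|_2^2+\int_0^T\sigma^2\|\nabla\w\|_2^2\,dt\le C\eps .
\end{equation}

The other terms of $A$ follow from \eqref{en} and \eqref{w3}. The identity
$\|\nabla\u\|_2^2=-\int(\w\cdot\u+\tau:\nabla\u)\,dx$ gives
$\sigma\|\nabla\u\|_2^2\le C\eps$. The integral of $\sigma\|\w\|_2^2$ over
$t\le1$ is at most $C\eps$ by \eqref{w2}. The same holds over $t\ge1$, because
testing \eqref{w} with $\u$ gives
$$\|\w\|_2^2=\frac{d}{dt}\int\w\cdot\u\,dx+\int(\nabla\w+Q):\nabla\u\,dx .$$
Finally $\dot\u-\w=(\mathrm{Id}-\cP)(\u\cdot\nabla\u)$, so
$\sigma\|\dot\u-\w\|_2^2\le K^2\|\nabla\u\|_2^2$.
\end{proof}

\section{Effective viscous flux and its H\"older Estimate}

The gradient of the projected momentum equation is
$\partial_t\nabla\u=\D\cG-\nabla\cP(\u\cdot\nabla\u)$. Subtracting
$\partial_t\cR\tau$ we find
\begin{equation}\label{G}
\partial_t\cG-\D\cG=f:=-\nabla\cP(\u\cdot\nabla\u)+\partial_k\cR(\u_k\tau)-\cR\dot\tau .
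\end{equation}
This holds for smooth solutions and for finite energy solutions with $\F$ bounded.
If $|\F|\le K$ and $2\le q<\infty$, then \eqref{tau} and (F3) give
\begin{equation}\label{f}
\|f\|_{W^{-1,q}}\le C(K,q)\big(\|\u\|_\infty\|\nabla\u\|_q+\|\u\|_q+\|\nabla\u\|_q\big).
\end{equation}
We also recall that for $0<t\le1$
\begin{equation}\label{heat}
t^{\frac12}\|e^{t\D}g\|_q+t^{\frac12+\frac1q}\|e^{t\D}g\|_\infty
+t^{\frac12+\frac1q+\frac\beta2}\|e^{t\D}g\|_{C^\beta}\le C\|g\|_{W^{-1,q}} .
\end{equation}

We now fix the exponents for Theorem \ref{mt}. Choose $q\in(2,p)$. Lowering
$\beta$ does not increase $[\,\cdot\,]_\beta$, so we may assume that
$$\kappa:=\frac12+\frac1q+\frac\beta2<1 .$$
By interpolation between $L^2$ and $L^p$, there is $\theta=\theta(p)>0$ with
$\theta\le\min\{\frac1{10},\frac1{3q}\}$ such that
\begin{equation}\label{uq}
\|\u(0)\|_q\le C\eps^{3\theta}.
\end{equation}

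\begin{Lemma}\label{lG}
Let a smooth solution satisfy \eqref{uq} and $|\E|\le1$. If $\eps$ is small, then
$$\|\u(t)\|_\infty\le C\sigma(t)^{-1/q},\qquad
\|\cG(t)\|_{C^\beta}\le C\eps^{3\theta}\sigma(t)^{-\kappa}.$$
Neither $C$ nor the smallness condition depends on $T$.
\end{Lemma}

\begin{proof}
{\bf Step One: short times.} Let $\eta=\|\u(0)\|_q+\eps^{1/q}$. By \eqref{en},
$\|\tau(t)\|_q\le C\eta$ for all $t$, and so $\|\cG(0)\|_{W^{-1,q}}\le C\eta$. For
$t\le1$ put
$$Y(t)=\sup_{s\le t}\big(\|\u(s)\|_q+s^{1/2}\|\nabla\u(s)\|_q\big).$$
Suppose that $Y(t)\le1$. For $s\le t$, the Gagliardo--Nirenberg inequality gives
$\|\u(s)\|_\infty\le Cs^{-1/q}$, and then
$$\|\u\cdot\nabla\u(s)\|_q+\|f(s)\|_{W^{-1,q}}\le Cs^{-\frac12-\frac1q}Y(t).$$
We estimate $\|\u\|_q$ by Duhamel's formula for
$\partial_t\u-\D\u=\cP(\Dv\tau-\u\cdot\nabla\u)$, and
$\|\nabla\u\|_q\le\|\cG\|_q+C\eta$ by Duhamel's formula for \eqref{G}. With
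\eqref{heat} the result is
$$Y(t)\le C\eta+Ct^{\frac12-\frac1q}Y(t).$$
Fix $t_0\in(0,1]$ with $Ct_0^{1/2-1/q}\le\frac12$. If $\eta$ is small, continuity
gives $Y(t)\le2C\eta<1$ for $t\le t_0$. For these $t$, \eqref{heat} also gives
$$\|\cG(t)\|_{C^\beta}\le C\eta t^{-\kappa}
+C\eta\int_0^t(t-s)^{-\kappa}s^{-\frac12-\frac1q}ds\le C\eta t^{-\kappa}.$$

{\bf Step Two: all times.} By Step One and \eqref{en},
$$\|\u(t_0)\|_q\le\|\u(t_0)\|_2^{2/q}\|\u(t_0)\|_\infty^{1-2/q}\le C\eps^{1/q},$$
with $C$ independent of $\eta$. We can therefore restart Step One at
$t_0,2t_0,\dots$ with the same constants, and $\|\u(t)\|_q\le C\eps^{3\theta}$ for
all $t$. For $t>t_0$, the lemma follows from Step One started at time $t-t_0$.
\end{proof}

\section{Pointwise bounds for $\F$ and Estimate for $B(T)$}

We first isolate the damping. Since $\Dv\E^\top=0$, we have $\cR\E^\top=0$.
Moreover $\widehat\E(k)=n^\perp\otimes v$ for some vector $v$, where $n=k/|k|$.
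Thus
$$\widehat{\cR\E}=-(v\cdot n)\,n^\perp\otimes n
=-\widehat\E+(\tr\widehat\E)\,n^\perp\otimes n^\perp .$$
Let $\mathcal T$ be the multiplier with symbol $n^\perp\otimes n^\perp$. Using
$\tau=\E+\E^\top+\E\E^\top$ and $\det\F=1+\tr\E+\det\E$, we obtain
\begin{equation}\label{id}
\nabla\u=\cG-\E+\mathcal N,\qquad
\mathcal N=\cR(\E\E^\top)+\mathcal T(\det\F-1-\det\E).
\end{equation}

The operators in $\mathcal N$ are unbounded on $L^\infty$, and this is the only
reason for \eqref{H}. For a parameter $L\ge1$ we use the norm
$$\|g\|_X=\|g\|_2+\|g\|_\infty+e^{-L}[g]_\beta .$$
It satisfies $\|g_1g_2\|_X\le\|g_1\|_X\|g_2\|_X$. Also
$[g]_\beta\le C\|g\|_{C^\beta}$, and multiplication by a bounded Lipschitz function
is bounded on $X$. No constant below depends on $L$. If $\xi$ is one of the fields
$\xi_k$ and $\psi^s$ is its flow, the average $g_h=\frac1h\int_0^hg\circ\psi^s\,ds$
satisfies $\xi\cdot\nabla g_h=(g\circ\psi^h-g)/h$. So for $0<h\le1$
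\begin{equation}\label{avg}
\|g-g_h\|_\infty\le h^\beta[g]_\beta,\qquad
\|\xi\cdot\nabla g_h\|_\infty\le h^{\beta-1}[g]_\beta .
\end{equation}

We identify $\R^2$ with $\mathbb C$ and let $\cS=\partial\bar\partial^{-1}$ be the
Beurling transform.

\begin{Lemma}\label{beur}
$\|\cS g\|_X\le CL\|g\|_X$.
\end{Lemma}

\begin{proof}
Let $\|g\|_X=1$ and $\xi=\xi_k$, and put $U_k=\xi\,\cS g+\bar\xi g$. Since
$\bar\partial\cS=\partial$ and $\xi\partial+\bar\xi\bar\partial=\xi\cdot\nabla$,
$$\bar\partial U_k=\Dv(g\xi)+r,\qquad |r|\le C(|g|+|\cS g|),$$
where $\xi$ is read as a vector field in the divergence. By (F3),
$\|r\|_{2/(1-\beta)}\le C$. Let $\D_j$, $j\ge0$, be the Littlewood--Paley block at
frequency $2^j$. Bernstein's inequality gives $\|\D_jr\|_\infty\le C2^{j(1-\beta)}$
and $\|\D_j\Dv(g\xi)\|_\infty\le C2^j$. Writing $g=(g-g_h)+g_h$ with $h=2^{-j}$ and
using \eqref{avg}, we also get $\|\D_j\Dv(g\xi)\|_\infty\le Ce^L2^{j(1-\beta)}$. Hence
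$$\|\D_jU_k\|_\infty\le C\min\{1,e^L2^{-j\beta}\}.$$
The low frequencies are controlled by $\|U_k\|_2\le C$. It follows that
$\|U_k\|_\infty\le CL$ and $\|U_k\|_{C^\beta}\le Ce^L$, so $\|U_k\|_X\le CL$. To
conclude, write
\[
\cS g=\Big(\sum_k|\xi_k|^2\Big)^{-1}\sum_k\bar\xi_k\,(U_k-\bar\xi_kg).\qedhere
\]
\end{proof}

\begin{Lemma}\label{conj}
There is $c>0$ with the following property. If $\Phi$ is a smooth area preserving
diffeomorphism with $\|\nabla\Phi-I\|_X\le c/L$, and $g\in H^\infty$, then
$$\|(\partial_i\partial_j\D^{-1}g)\circ\Phi\|_X\le CL\|g\circ\Phi\|_X .$$
The same holds for $\cR$ and $\mathcal T$, with $CL^2$ in place of $CL$.
\end{Lemma}

\begin{proof}
The functions $a=g\circ\Phi$ and $b=(\cS g)\circ\Phi$ lie in
$L^2\cap W^{1,\infty}\subset X$. The form $\cS g\,dz+g\,d\bar z$ is closed, and so
is its pullback by $\Phi$. This means that
$$b\,\partial\Phi+a\,\partial\bar\Phi
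=\cS\big(b\,\bar\partial\Phi+a\,\bar\partial\bar\Phi\big).$$
The functions $\partial\Phi-1$ and $\bar\partial\Phi$ and their conjugates have norm
at most $Cc/L$ in $X$. Lemma \ref{beur} gives $\|b\|_X\le Cc\|b\|_X+CL\|a\|_X$, and
we take $Cc\le\frac12$. For real $g$, the real and imaginary parts of $\cS g$ are
$(\partial_1^2-\partial_2^2)\D^{-1}g$ and $-2\partial_1\partial_2\D^{-1}g$. This
proves the first claim. The entries of $\cR$ and $\mathcal T$ are polynomials of
degree at most two in the operators $\partial_i\partial_j\D^{-1}$.
\end{proof}

From now on $L=2\eps^{-\theta}$.

\begin{Lemma}\label{lB}
Let a smooth solution satisfy \eqref{uq} and $\|\E(0)\|_X\le C\eps^{1/2}$. If $\eps$
is small, then, uniformly in $T$,
$$B(T)\le C\eps^{6\theta},\qquad \|\nabla\u(t)\|_\infty\le C\sigma(t)^{-\kappa},
\qquad\|\Pi(t)\|_\infty\le C .$$
\end{Lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $\u$, and let $\widetilde\E(t)=\E(t)\circ\Phi_t$. This is
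a $C^1$ curve in $X$. Consider the largest interval $[0,T']\subset[0,T]$ on which
\begin{equation}\label{boot}
\|\widetilde\E(t)\|_X\le\eps^{5\theta/2}.
\end{equation}
Both $\nabla\Phi_t\,\F(0)$ and $I+\widetilde\E$ solve the same linear ordinary
differential equation, so $\nabla\Phi_t=(I+\widetilde\E)\F(0)^{-1}$. Thus
$\|\nabla\Phi_t-I\|_X\le C\eps^{5\theta/2}\le c/L$, and Lemmas \ref{lG} and
\ref{conj} apply on $[0,T']$. Since $(\det\F)\circ\Phi_t=\det\F(0)$ and
$\theta\le\frac1{10}$,
\begin{equation}\label{N}
\|\mathcal N\circ\Phi_t\|_X\le CL^2\big(\eps^{5\theta}+\eps^{1/2}\big)\le C\eps^{3\theta}.
\end{equation}
As $\Phi_t$ is area preserving and uniformly Lipschitz,
$$\|\cG\circ\Phi_t\|_X\le C\big(\|\cG\|_2+\|\cG\|_{C^\beta}\big)
\le C\|\nabla\u\|_2+C\eps^{3\theta}\sigma^{-\kappa}.$$
By \eqref{id}, the equation for $\F$ becomes
$$\partial_t\widetilde\E+\widetilde\E
=\big((\cG+\mathcal N)\circ\Phi_t\big)(I+\widetilde\E)-\widetilde\E^2 .$$
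Using \eqref{en} and $\kappa<1$, we deduce that
$$\|\widetilde\E(t)\|_X\le C\eps^{1/2}+C\int_0^te^{s-t}
\big(\|\nabla\u(s)\|_2+\eps^{3\theta}\sigma(s)^{-\kappa}\big)ds\le C\eps^{3\theta}.$$
For small $\eps$ this is strictly better than \eqref{boot}. Hence $T'=T$, and the
bound on $B$ follows. The bound on $\nabla\u$ follows from \eqref{id}, \eqref{N} and
Lemma \ref{lG}. Finally $\|\Pi\|_\infty\le CL\|\tau\circ\Phi_t\|_X\le C$ by Lemma
\ref{conj}.
\end{proof}

\section{Proof of Theorem \ref{mt}}

{\bf Step One: approximation.} Let $\rho_n$ be standard mollifiers, and let
$(\u^n,\F^n)$ be the smooth solution with data $(\rho_n*\u_0,\rho_n*\F_0)$. The
commutator of $\xi_k\cdot\nabla$ with convolution by $\rho_n$ is bounded on
$L^\infty$ uniformly in $n$, because $\xi_k$ is Lipschitz. Splitting
$g=(g-g_h)+g_h$ and using \eqref{avg}, we get
$$\|(\rho_n*g)\circ\psi_k^h-\rho_n*g\|_\infty\le3h^\beta[g]_\beta+Ch\|g\|_\infty .$$
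So \eqref{H} and the choice of $L$ give
$$\|\E^n(0)\|_X\le C\eps^{1/2}+C\exp(-\eps^{-\theta})\le C\eps^{1/2}.$$
The energy bound and \eqref{uq} are also preserved by mollification. By Lemma
\ref{lB} and (F4), the solutions are global. By Lemmas \ref{lB}, \ref{lG} and
\ref{lA}, they satisfy all the bounds of Theorem \ref{mt} uniformly in $n$.

{\bf Step Two: the limit.} The time derivatives of $\u^n$ and $\F^n$ are bounded in
$L^2(0,T;H^{-1})$ for each $T$. Along a subsequence, $\u^n\to\u$ locally in
$L^2_{t,x}$ by the Aubin--Lions lemma, and $(\u^n,\E^n)(t)\rightharpoonup(\u,\E)(t)$
in $L^2$ for every $t$. We may also assume that $(\F^n-\F)(\F^n-\F)^\top$ has a
weak-$*$ limit $\mathcal D\in L^\infty_t(L^2\cap L^\infty)$. Then $\Dv\F^\top=0$, the
equation for $\F$ holds, and the momentum equation holds with stress
$\tau+\mathcal D$. Moreover $\|\nabla\u\|_\infty\le C\sigma^{-\kappa}$.

By (F1) and \eqref{tau}, the limit satisfies \eqref{en} with the additional term
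$-2\int_0^t\!\int\mathcal D:\nabla\u\,dx\,ds$ on the right. Let
$$h(t)=\limsup_n\|\F^n(t)-\F(t)\|_2^2=\limsup_n\|\E^n(t)\|_2^2-\|\E(t)\|_2^2 .$$
This function is bounded, and $\|\mathcal D(t)\|_1\le h(t)$ for almost every $t$ by
Fatou's lemma. We compare the energy identities of $(\u^n,\F^n)$ and $(\u,\F)$, and
use weak lower semicontinuity for the velocity terms. For almost every $t$ this gives
$$h(t)\le2\int_0^t\!\!\int\mathcal D:\nabla\u\,dx\,ds
\le C\int_0^t\sigma(s)^{-\kappa}h(s)\,ds .$$
Gronwall's lemma yields $h=0$ almost everywhere, so $\mathcal D=0$ and $\F^n\to\F$
strongly. Since $\|\det\F^n(t)-1\|_2=\|\det(\rho_n*\F_0)-1\|_2\to0$, we have
$\det\F=1$. Finally $\dot\u^n\to\dot\u$ in distributions, and the bounds on $A$ and
$B$ pass to the limit by lower semicontinuity. \qed

\section{Proof of Theorem \ref{ce}}

Throughout this section $\u_0=0$ and $\F_0=(\nabla y)\circ y^{-1}$, where $y$ is an
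area preserving bi-Lipschitz map of $\R^2$ that equals the identity outside the
unit disc. Such an $\F_0$ satisfies \eqref{c} by the Piola identity. We write
$D(x,r)$ for the disc with center $x$ and radius $r$.

We first show that if $\F$ is bounded, then for short times the flow is almost
affine on every disc.

\begin{Lemma}\label{flow}
Let $(\u,\F)$ be a finite energy solution on $[0,T]$ with such data and with
$|\F|\le K$. There are $T_1=T_1(K,T)\in(0,1]$ and $C=C(K)$ such that the following
holds for $0<t\le T_1$. The flow $\Phi_t$ of $\u$ is area preserving and
bi-Lipschitz. Its gradient $W=\nabla\Phi_t$ satisfies
\begin{equation}\label{W}
\F\circ\Phi_t=W\F_0,\qquad\partial_tW=(\nabla\u\circ\Phi_t)W,\qquad
|W|=|W^{-1}|\le K^2,
\end{equation}
and
\begin{equation}\label{bmo}
\|\cG(t)\|_\infty+\|\nabla\u(t)\|_{BMO}\le Ct^{-1/2},\qquad
\|W(t)\|_{BMO}\le Ct^{1/2}.
\end{equation}
\end{Lemma}

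\begin{proof}
By weak continuity in time, $|\F_0|\le K$. So \eqref{en} gives
$\|\tau\|_2+\|\tau\|_\infty\le C$. The kernel of $e^{t\D}\cP\Dv$ has $L^1$ norm
$Ct^{-1/2}$. Picard iteration therefore solves the Navier--Stokes equations with
force $\Dv\tau$ and zero data in $L^\infty(0,T_1;L^2\cap L^\infty)$ for some $T_1$.
This solution has finite energy, so it equals $\u$ by (F1). Maximal regularity for
the heat equation now bounds $\nabla\u$ in $L^6_{t,x}$. By \eqref{f}, $f$ is bounded
in $L^6_tW^{-1,6}$. Since $\cG(0)=-\cR\tau(0)$ is bounded in $L^6$, \eqref{G} and
\eqref{heat} give
$$\|\cG(t)\|_\infty\le Ct^{-1/6}+C\int_0^t(t-s)^{-2/3}\|f(s)\|_{W^{-1,6}}\,ds
\le Ct^{-1/6}.$$
Together with (F3), this proves the first part of \eqref{bmo}.

In particular $\u$ is log-Lipschitz, with a norm that is integrable in time. So it
has a flow $\Phi_t$ of area preserving homeomorphisms. The rows of $\F^{-1}$ are the
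columns of $\F$ turned by a right angle, up to order and sign. The equation for $\F$
is thus the same as $\partial_t\F^{-1}+\nabla(\F^{-1}\u)=0$. Consequently
$$Z(t)=y^{-1}-\int_0^t\F^{-1}\u\,ds$$
is Lipschitz in $(x,t)$, with $\nabla Z=\F^{-1}$ and $\dot Z=0$ almost everywhere.
The chain rule along almost every trajectory gives $Z(t)\circ\Phi_t=y^{-1}$. Hence
$Z(t)$ is a Lipschitz homeomorphism with Jacobian one. It is quasiconformal, so its
inverse $\Phi_t\circ y$ lies in $W^{1,2}_{loc}$ and has gradient
$\F\circ\Phi_t\circ y$. This proves the first and third parts of \eqref{W}. The
second follows by differentiating $\partial_t\Phi_t=\u\circ\Phi_t$.

For almost every pair of points $a,b$, \eqref{W} gives
$$\partial_t\big(W(a)^{-1}W(b)\big)
=W(a)^{-1}\big[\nabla\u(\Phi_t(b))-\nabla\u(\Phi_t(a))\big]W(b).$$
As $W=I$ at $t=0$, it follows that
$$|W(b,t)-W(a,t)|\le C\int_0^t\big|\nabla\u(\Phi_s(b),s)-\nabla\u(\Phi_s(a),s)\big|\,ds .$$
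We average over $a$ and $b$ in a disc, whose image under $\Phi_s$ lies in a disc of
comparable area. This yields
$\|W(t)\|_{BMO}\le C\int_0^t\|\nabla\u\|_{BMO}\,ds\le Ct^{1/2}$.
\end{proof}

We next construct the data. Take a nonzero radial $\chi\in C_c^\infty(D(0,1))$, and
set $\varphi(x)=\chi(x_1,2x_2)$ and $v=(-\partial_2\varphi,\partial_1\varphi)$. By
parity, and because $\|\partial_2^2\varphi\|_2=4\|\partial_1^2\varphi\|_2$,
$$S:=\int\nabla v\,\nabla v^\top dx=\diag(s_1,s_2),\qquad s_1>s_2>0 .$$
Let $y^\dl$ be the flow of $v$ at time $\dl\in(0,1]$, and let
$\F^\dl=(\nabla y^\dl)\circ(y^\dl)^{-1}=I+\dl\nabla v+O(\dl^2)$. Since
$\int(\F^\dl-I)\,dx=\int(\nabla y^\dl-I)\,dx=0$, the linear part of the stress has
integral zero, and
\begin{equation}\label{S}
\int\big(\F^\dl(\F^\dl)^\top-I\big)dx=\int(\F^\dl-I)(\F^\dl-I)^\top dx=\dl^2S+O(\dl^3).
\end{equation}
For integers $j\ge4^{12}$ put
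$$r_j=2^{-j},\qquad a_j=r_je_1,\qquad\dl_j=j^{-1/24},\qquad D_j=D(a_j,\dl_j^2r_j).$$
These discs are disjoint, since $\dl_j^2\le\frac14$. Given
$4^{12}\le J\le J'\le\infty$ with $J$ finite, define
\begin{equation}\label{data}
\F_0(x)=\F^{\dl_j}\Big(\frac{x-a_j}{\dl_j^2r_j}\Big)\ \text{ on }D_j
\ \ (J\le j\le J'),\qquad \F_0=I\ \text{ elsewhere}.
\end{equation}
This $\F_0$ has the required form, with $y$ a rescaled copy of $y^{\dl_j}$ on each
$D_j$. It is continuous because $\dl_j\to0$, and $\eps\le CJ^{-1/12}$. By \eqref{S},
the stresses $\tau_j^0=(\F_0\F_0^\top-I)1_{D_j}$ satisfy
\begin{equation}\label{mom}
|\tau_j^0|\le C\dl_j,\qquad\int|\tau_j^0|\,dx\le C\dl_j^5r_j^2,\qquad
\int\tau_j^0\,dx=r_j^2\big(\dl_j^6S+O(\dl_j^7)\big).
\end{equation}

We also need the kernel of $\cR$. For a symmetric field $\Sigma$ and a point $x$
outside its support, $\cR\Sigma(x)=\int\cK(x-x')[\Sigma(x')]\,dx'$. Differentiating
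the Stokeslet $\frac1{4\pi}(-I\log|x|+x\otimes x/|x|^2)$, one finds for a constant
symmetric matrix $\Sigma$ that
$$\cK(x)[\Sigma]=\frac1{4\pi}\nabla\Big(\frac{\tr\Sigma}{|x|^2}\,x
-\frac{2\,x\cdot\Sigma x}{|x|^4}\,x\Big).$$
Thus $\cK$ is even, homogeneous of degree $-2$ and smooth away from the origin. For
invertible matrices $\Lambda$ define the smooth function
$\cM(\Lambda)=\cK(\Lambda e_1)[\Lambda S\Lambda^\top]$. The formula for $\cK$ gives
\begin{equation}\label{nu}
\cM\big(\diag(\lambda,\lambda^{-1})\big)=\nu(\lambda)\diag(1,-1),\qquad
\nu(\lambda)=\frac{s_1-s_2\lambda^{-4}}{4\pi}.
\end{equation}
Note that $0<\nu(1)\le\nu(\lambda)\le s_1$ for $\lambda\ge1$.

Each disc strains the fluid at the origin at a rate comparable to
$\dl_j^6=j^{-1/4}$, and these rates are not summable. The next lemma shows that the
evolution does not undo this.

\begin{Lemma}\label{main}
For all $K,T>0$ there is $N_0$ with the following property. If $N\ge N_0$ is an
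integer and $2J\le N\le J'$, then the data \eqref{data} admit no finite energy
solution on $[0,T]$ with $|\F|\le K$.
\end{Lemma}

\begin{proof}
Suppose there is such a solution. Fix $R$ with $e^{\nu(1)R/2}\ge K^2+1$. We consider
times $0<t\le T_N:=RN^{-3/4}$, with $N$ so large that $T_N\le T_1$. All constants
below depend only on $K$ and $v$.

Let $z=\Phi_t(0)$. For $J\le n\le N$, let $W_n(t)$ be the mean of $W$ over
$D(0,2r_n)$, and let $\langle\,\cdot\,\rangle_n$ denote the mean over $D(z,r_n)$.

{\bf Step One: averaging.} By \eqref{bmo} and the inequalities of John--Nirenberg and
Morrey,
\begin{equation}\label{aff}
\int_{D(0,2r_n)}|W-W_n|\,dx\le Ct^{1/2}r_n^2,\qquad
|\Phi_t(a_n)-z-W_na_n|\le Ct^{1/2}r_n .
\end{equation}
In particular $\det W_n=1+O(t^{1/2})$. For large $N$, all the $W_n$ therefore lie in a
fixed compact set of invertible matrices. Since $\Phi_t(D(0,2r_n))\subset D(z,Cr_n)$,
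averaging the equation for $W$ and using \eqref{bmo} gives
\begin{equation}\label{Wn}
W_n'=\langle\nabla\u\rangle_nW_n+O(t^{-1/2})=\langle\cR\tau\rangle_nW_n+O(t^{-1/2}).
\end{equation}

{\bf Step Two: the strain at scale $r_n$.} By \eqref{W}, $\tau=\Theta+\sum_j\tau_j$,
where
$$\Theta\circ\Phi_t=WW^\top-I,\qquad\tau_j\circ\Phi_t=W\tau_j^0W^\top .$$
We treat in turn $\Theta$, the discs close to $z$, and the remaining discs.

We have $\|\Theta\|_2\le C$. Also $\|\Theta\|_{BMO}\le Ct^{1/2}$ by \eqref{bmo},
because $W$ is bounded and $\Phi_t$ is bi-Lipschitz. By (F3) the same bounds hold for
$\cR\Theta$. Comparing its means over the discs $D(z,2^{-k})$, $0\le k\le n$, we get
$$|\langle\cR\Theta\rangle_n|\le C(1+Nt^{1/2}).$$

For $a\in D_j$ the distance $|\Phi_t(a)-z|$ is comparable to $r_j$. Choose an integer
$\ell=\ell(K)\ge0$ such that it is at least $2r_n$ whenever $j\le n-\ell$. The sum
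$\sum_{j>n-\ell}\tau_j$ is bounded and supported in $D(z,Cr_n)$. As $\cR$ is bounded on
$L^2$, this sum contributes $O(1)$ to $\langle\cR\tau\rangle_n$.

Now let $J\le j\le n-\ell$ and $x\in D(z,r_n)$. Then
$$\cR\tau_j(x)=\int_{D_j}\cK\big(\Phi_t(a)-x\big)\big[(W\tau_j^0W^\top)(a)\big]\,da .$$
Both $\Phi_t(a)-x$ and $W_ja_j$ have length comparable to $r_j$. By \eqref{aff} they
differ by at most $Cr_j(\dl_j^2+t^{1/2}+2^{j-n})$. Therefore
$$\cK\big(\Phi_t(a)-x\big)=r_j^{-2}\Big(\cK(W_je_1)+O\big(\dl_j^2+t^{1/2}+2^{j-n}\big)\Big).$$
Replacing $W$ by $W_j$ in the integral costs $O(t^{1/2})$, again by \eqref{aff}. So
\eqref{mom} gives
$$\cR\tau_j(x)=\dl_j^6\cM(W_j)+O\big(\dl_j^7+t^{1/2}+2^{j-n}\big).$$

We sum over $j$ and use $\sum_{j\le N}\dl_j^7\le CN^{17/24}$. Adding the terms
$\dl_j^6\cM(W_j)$ with $n-\ell<j\le n$ costs $O(1)$. Then \eqref{Wn} becomes
\begin{equation}\label{ode}
W_n'=\sum_{j=J}^nj^{-1/4}\cM(W_j)\,W_n+O\big(t^{-1/2}+Nt^{1/2}+N^{17/24}\big),
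\qquad W_n(0)=I .
\end{equation}
The integral of the error over $[0,T_N]$ is at most
$$C\big(N^{-3/8}+N^{-1/8}+N^{-1/24}\big)\le CN^{-1/24}.$$

{\bf Step Three: growth.} By \eqref{nu}, the system \eqref{ode} without its error
term is solved by $\Lambda_n=\diag(\lambda_n,\lambda_n^{-1})$, where
$$\lambda_n'=\lambda_n\sum_{j=J}^nj^{-1/4}\nu(\lambda_j),\qquad\lambda_n(0)=1 .$$
All the $\lambda_n$ increase. Since $2J\le N$, we have
$\frac12N^{3/4}\le\sum_{j=J}^Nj^{-1/4}\le2N^{3/4}$. Hence
$$1\le\lambda_n\le e^{2s_1R}\ \text{ on }[0,T_N],\qquad
\lambda_N(T_N)\ge e^{\nu(1)R/2}\ge K^2+1 .$$
So the $W_n$ and the $\Lambda_n$ stay in a compact set of invertible matrices that
does not depend on $N$. On this set $\cM$ is bounded and Lipschitz. The function
$d=\max_n|W_n-\Lambda_n|$ therefore satisfies
$$d(t)\le CN^{-1/24}+CN^{3/4}\int_0^td(s)\,ds .$$
As $N^{3/4}T_N=R$, Gronwall's lemma gives $d(T_N)\le CN^{-1/24}$. On the other hand
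$|W_N|\le K^2$ forces $d(T_N)\ge1$. This is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ce}]
(i) Take $J'=\infty$ in \eqref{data}, and $J$ so large that $\eps\le\gamma$. Lemma
\ref{main} then applies for every $K$ and $T$.

(ii) Take $J'=N=2J$ with $J$ large. Then $\F_0$ is smooth, $\eps\le CN^{-1/12}$, and
$$[\F_0]_\beta\le C\|\nabla\F_0\|_\infty\le CN^{1/24}2^N\le\exp(\eps^{-13}).$$
Lemma \ref{main} applies once $N\ge N_0$.

(iii) In complex notation let $y(x)=x\exp\big(i\dl(1-|x|^2)_+\big)$, with $\dl>0$ small.
Then $\F_0-I$ vanishes outside the unit disc and is $O(\dl)$ in $C^1$ inside it. Its
inner trace on the unit circle is $-2\dl\,x^\perp\otimes x\ne0$. The flows of
$\xi_1=x^\perp/(1+|x|)$ and $\xi_2=(1-2|x|)_+e_1$ preserve the disc. Hence
$[\F_0]_\beta\le C\dl$ and $\eps\le C\dl^2$.

Suppose that a finite energy solution has $\F$ bounded and $\F(\cdot,t)$ continuous for
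$t>0$. By \eqref{W}, $\F_0=W^{-1}(\F\circ\Phi_t)$. By \eqref{bmo}, the mean oscillation
of $\F_0$ on $D(e_1,r)$ is then at most $Ct^{1/2}+o(1)$ as $r\to0$. Letting $t\to0$, we
see that this oscillation tends to zero with $r$. That is impossible, since $\F_0$ jumps
across the circle.
\end{proof}

\end{document}
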